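\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{introrem}[introthm]{Remark}
\numberwithin{equation}{subsection}

\def\g{\mathfrak{g}}\def\t{\mathfrak{t}}\def\b{\mathfrak{b}}
\def\a{\mathfrak{a}}\def\c{\mathfrak{c}}
\def\car{\mathfrak{car}}\def\carab{\mathfrak{car}^{\mathrm{ab}}}
\def\calA{\mathcal{A}}\def\calB{\mathcal{B}}\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}\def\calP{\mathcal{P}}\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}\def\calT{\mathcal{T}}\def\calX{\mathcal{X}}
\def\ocalT{\overline{\mathcal{T}}}
\def\Q{\overline{\mathbb{Q}}_\ell}\def\Gm{\mathbb{G}_m}
\def\bbH{\mathbb{H}}\def\bbE{\mathbb{E}}\def\bbM{\mathbb{M}}\def\bbJ{\mathbb{J}}
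\def\F{\mathsf{F}}\def\dcb{D^{\mathrm{b}}_{\mathrm{c}}}\def\hD{\widehat{D}}
\def\Sp{\mathrm{Spr}}\def\I{\mathrm{I}}\def\R{\mathrm{R}}\def\B{\mathrm{B}}
\def\pr{\mathrm{pr}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\Perf{\mathrm{Perf}}\def\codim{\mathrm{codim}\,}\def\GL{\mathrm{GL}}
\def\eps{\varepsilon}

\begin{document}

\title{The derived Lusztig correspondence\\ above the whole adjoint quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a connected reductive group with Lie algebra $\g$, maximal torus $T$, normalizer $N=N_G(T)$ and Weyl group $W$. Laumon and Letellier proved that, above each stratum of $\car=\t/\!/W$, the Springer part of $\dcb([\g/G])$ is equivalent to $\dcb([\t/N])$.
\medskip

We describe the Springer part above the whole of $\car$, and after any base change. It is the category of perfect modules over an explicit algebra of kernels on $\t\times_\car\t$: the graded Hecke algebra, with its parameter replaced by Gysin morphisms between the graphs of the elements of $W$.
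\medskip

We deduce an equivalence with $\dcb([\t/N])$ above the open subset of $\car$ where the stabilizers in $W$ are abelian, whose complement has codimension at least two. If $W$ is not abelian and $\dim T\geq 4$, we show that no equivalence preserving perverse sheaves exists above the whole of $\car$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraic closure of a finite field and $G$ a connected reductive group over $k$. Fix a maximal torus $T$ of dimension $n$ and a Borel subgroup $B\supset T$. Write $\g,\b,\t$ for the Lie algebras, $N$ for the normalizer of $T$ and $W=N/T$. We assume that $|W|$ is invertible in $k$. The stacks
$$
\calG=[\g/G],\qquad\calB=[\b/B],\qquad\calT=[\t/T],\qquad\ocalT=[\t/N]
$$
lie above $\car=\t/\!/W$, and a subscript $Y$ denotes base change along $Y\to\car$. The correspondence $\t\xleftarrow{q}\calB\xrightarrow{p}\calG$ defines an induction functor $\I=p_*q^*$. The \emph{Springer part} $\dcb(\calG_Y)^\Sp$ is the thick subcategory of $\dcb(\calG_Y)$ generated by the image of $\I$.
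\bigskip

Rider \cite{Ri} computed this category when $Y$ is the origin. Her result was extended to the other blocks of the nilpotent cone in \cite{RR,Li}, and to sheaves equivariant for homotheties by Solleveld \cite{So}. Laumon and Letellier \cite{LL} stratified $\car$ by the conjugacy classes $\lambda$ of Levi subgroups and constructed an equivalence
$$
\dcb(\ocalT_Y)\simeq\dcb(\calG_Y)^\Sp\qquad\text{for each stratum }Y=\car_\lambda .
$$
They also showed that their kernel does not descend above the whole of $\car$, already for $\mathrm{SL}_2$ \cite[\S 5.4]{LL}.

Above the whole of $\car$ the abelian category is understood \cite{G1,LL}. For the derived category, the closest result is due to Gunningham \cite{G2}, in the setting of $D$-modules. He describes each block by the monad of induction and restriction, and proves that its Mackey filtration does not split. Hence no equivalence with sheaves on $\ocalT$ commutes with restriction. He asks for a combinatorial description of the algebra that governs a block \cite[\S 1.6]{G2}.
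\bigskip

In this paper we give such a description for the Springer part, in the $\ell$-adic setting. Put $S=\mathrm{Sym}(X^*(T)\otimes\Q)$. For $\eps\in\{0,1\}$, let $\bbH^\eps=S[r]\otimes\Q[W]$ be the graded Hecke algebra with relations
$$
s_\alpha\,\xi-s_\alpha(\xi)\,s_\alpha=-\eps\, r\,\langle\xi,\alpha^\vee\rangle\qquad(\alpha\text{ simple},\ \xi\in X^*(T)).
$$
For $w\in W$, let $|w|$ be the codimension of $\t^w$ in $\t$, and let $\delta_w$ be the constant sheaf on the graph of $w$ in $\t\times_\car\t$. Restriction to the intersection of two graphs, followed by the Gysin map, is a morphism $\delta_v\to\delta_w[2|v^{-1}w|]$. If we keep track of homotheties, its fibre at the origin is $r^{|v^{-1}w|}$. The structure constants of $\bbH^\eps$ are divisible by the powers of $r$ needed to read them as such morphisms. This makes
$$
\calA^\eps=\bigoplus_{w\in W}\ \bigoplus_{i\geq 0}S^i\otimes\delta_w[-2i](-i)
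$$
an algebra for convolution, with all higher coherences (see \S\ref{algebra}). Its definition involves only $\t$ and the root datum. Let $\Perf(\calA^\eps_Y)$ be the thick subcategory of $\calA^\eps_Y$-modules generated by the free modules $\calA^\eps_Y\star K$, with $K\in\dcb(\t_Y)$.

Our main result is the following (see Theorem \ref{main}).

\begin{introthm}\label{A}
For every stack $Y$ of finite type over $\car$, and more generally over $[\car/\Gm]$, there are equivalences
$$
\Perf(\calA^1_Y)\simeq\dcb(\calG_Y)^\Sp,\qquad\Perf(\calA^0_Y)\simeq\dcb(\ocalT_Y),
$$
compatible with base change. The first one sends $\calA^1_Y\star K$ to $\I(K)$.
\end{introthm}

Taking $Y=\car$, we get the whole category $\dcb([\g/G])^\Sp$, including the gluing between the strata. If $G$ is of type $A$ with connected center, this is all of $\dcb([\g/G])$.
\bigskip

Comparing $\calG$ with $\ocalT$ now amounts to comparing two explicit algebras. In $\bbH^1$ the elements $\xi$ commute but are not $W$-equivariant. Drinfeld's generators are $W$-equivariant, and they commute up to terms supported in codimension two. Let $\carab\subset\car$ be the open subset of $W$-orbits with abelian stabilizers. It contains every stratum of codimension at most one. We prove the next two theorems (see Theorems \ref{glue} and \ref{obstruction}).

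\begin{introthm}\label{Bthm}
For every $Y$ of finite type over $\carab$ there is an equivalence $\dcb(\ocalT_Y)\simeq\dcb(\calG_Y)^\Sp$, compatible with base change. It preserves perverse sheaves when $Y$ is open in $\carab\times\mathbb{A}^m$.
\end{introthm}

\begin{introthm}\label{C}
Assume that $W$ is not abelian and that $n+m\geq 4$. Let $Y$ be an open subset of $\car\times\mathbb{A}^m$ whose complement has codimension at least $3$. Then no $\Q$-linear triangulated equivalence $\dcb(\ocalT_Y)\to\dcb(\calG_Y)^\Sp$ takes perverse sheaves to perverse sheaves.
\end{introthm}

Thus $\dcb([\g/G])\simeq\dcb([\t/N])$ for $G=\GL_2$, in spite of the negative results recalled above. For $G=\GL_n$ with $n\geq4$ there is no such equivalence preserving perverse sheaves.

\begin{introrem}
(1) If $Y$ is the origin of $\car$, or the origin $\B(\Gm)$ of $[\car/\Gm]$, then $\calA^1_Y$ is $S\rtimes W$, or $\bbH^1$, with zero differential. Theorem \ref{A} then becomes Rider's theorem, or the $\ell$-adic form of the Springer case of Solleveld's theorem.

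\noindent(2) We do not reprove the equivalence of \cite{LL} above the strata outside $\carab$. We use it only to check that our definition of the Springer part agrees with theirs (Lemma \ref{compare}).

\noindent(3) We do not treat the other cuspidal blocks, nor $D$-modules. When $W$ is not abelian and $n\leq 3$, Theorem \ref{C} applies only after adding parameters, and we leave open the case $Y=\car$.
\end{introrem}

The proof of Theorem \ref{A} has two steps. By a weight argument, the kernels that occur span an ordinary category over a finite field, so that it suffices to check algebraic identities in the polynomial representation of $\bbH^\eps$. A Mackey formula then gives full faithfulness.

Several ingredients come from earlier work. The use of the kernel on $\calG\times_\car\t$, and of the purity of its $\Ext$ groups, is taken from \cite{LL}. The monadic point of view is that of \cite{G2}. The geometric realization of $\bbH^1$ is Lusztig's \cite{Lu}, and the equivariant generators are Drinfeld's \cite{Dr} (see also \cite{RS}). Weights are used to remove higher homotopies in \cite{Ri,HL}. The filtration of $W$ by $|w|$ appears in \cite{EG}. In type $A$, Hecke relations whose parameter is the class of a diagonal occur in the convolution algebras of \cite{MM}.

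\section{Preliminaries}

\subsection{Reductive groups}

The positive roots are those of $\b$. We put $X=X^*(T)\otimes\Q$ and $S=\mathrm{Sym}(X)$. The group $\Gm$ acts on $\g$ by homotheties, and $r$ denotes its identity character. Chern classes identify $\bigoplus_iH^{2i}(\B(T\times\Gm),\Q)(i)$ with $S[r]$, which we grade by placing $X$ and $r$ in degree $1$. We fix a homogeneous basis of $S$ containing $1$. We also fix a finite subfield $k_o\subset k$ over which $G$, $B$, $T$ are defined and split.

Since $|W|$ is invertible in $k$, centralizers of elements of $\t$ are Levi subgroups, and fixed spaces of subgroups of $W$ have the same dimension as in characteristic zero. The function $|w|=\codim\t^w$ is subadditive, and invariant under conjugation and inversion. It equals $1$ exactly on reflections, and $2$ on products of two distinct reflections. A \emph{flat} is an intersection of subspaces $\t^w$.

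\begin{lemma}\label{transv}
Let $Z=\t^{w_1}\cap\dots\cap\t^{w_j}$. If $\codim Z=\sum_i|w_i|$, then $\t^{w_1\cdots w_j}=Z$.
\end{lemma}

\begin{proof}
By complete reducibility, $\t=Z\oplus\sum_i(w_i-1)\t$. So the sum of the $(w_i-1)\t$ is direct. If $x$ is fixed by $w_1\cdots w_j$, then $\sum_i(w_i-1)w_{i+1}\cdots w_jx=0$, and every term vanishes. Hence $x$ is fixed by $w_j$, then by $w_{j-1}$, and so on.
\end{proof}

\subsection{Stacks, sheaves and convolution}

Put $\c=[\car/\Gm]$. A \emph{base} is a $k$-algebraic stack $Y$ of finite type with a morphism to $\c$. For a stack $\calX$ above $\car$ with a compatible action of $\Gm$, we put $\calX_Y=[\calX/\Gm]\times_\c Y$. This is the usual base change if $Y$ maps to $\car$.

We regard $\dcb(\calX)$ as a stable $\infty$-category \cite{LZ} and write $\hD(\calX)$ for its ind-completion. Its compact objects are those of $\dcb(\calX)$. We put $K\langle i\rangle=K[-2i](-i)$.

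For stacks $\calX,\calX'$ above $Y$, the convolution
$$
\dcb(\calX\times_Y\t_Y)\times\dcb(\t_Y\times_Y\calX')\to\dcb(\calX\times_Y\calX'),\qquad A\star A'=\pr_{13*}(\pr_{12}^*A\otimes\pr_{23}^*A')
$$
involves only a finite direct image. It is the composition law of the $(\infty,2)$-category of kernels over $Y$ \cite[\S 4]{HM}. In particular it is coherently associative and unital, and it commutes with base change in $Y$. The same holds over $k_o$, compatibly with extension of scalars.

Put $\calR=\t\times_\car\t$. Then $\dcb(\calR_Y)$ is monoidal. It acts on the left on $\dcb(\t_Y)$ and on the right on $\dcb(\calX\times_Y\t_Y)$. These structures extend to $\hD$ by continuity.

\subsection{Weights}

\begin{lemma}\label{weights}
Let $\calX_o$ be a stack of finite type over $k_o$ and $(Q_a)$ a family of objects of $\dcb(\calX_o)$. Assume that, over $k$, the groups $\Ext^{2i+1}(Q_a,Q_b)$ vanish and Frobenius acts trivially on $\Ext^{2i}(Q_a,Q_b)(i)$, for all $a,b,i$. Then the direct sums of objects $Q_a\langle i\rangle$ span a full subcategory of $\hD(\calX_o)$ with discrete mapping spaces. Its morphism sets are those computed over $k$.
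\end{lemma}

\begin{proof}
By compactness it suffices to consider $Q=Q_a\langle i\rangle$ and $Q'=Q_b\langle j\rangle$. We have the exact sequence \cite[(5.1.2.5)]{BBD}
$$
0\to\Ext^{m-1}_k(Q,Q')_{\mathrm{Frob}}\to\Ext^m_{k_o}(Q,Q')\to\Ext^m_k(Q,Q')^{\mathrm{Frob}}\to0 .
$$
The group $\Ext_k^m(Q,Q')$ is zero for odd $m$, and Frobenius acts on it by $|k_o|^{m/2}$ for even $m$. So $\Ext^m_{k_o}(Q,Q')=0$ for $m<0$, and $\Hom_{k_o}(Q,Q')=\Hom_k(Q,Q')$.
\end{proof}

When such a subcategory is monoidal, or is a module over another one, it is so in the sense of ordinary categories. Algebras and modules in it are then given by the usual commutative diagrams, with no further data.

\subsection{Graded Hecke algebras}

The algebra $\bbH^\eps$ is generated over $\Q[r]$ by $S$ and $\Q[W]$, subject to
\begin{equation}\label{hecke}
s_\alpha\,\xi-s_\alpha(\xi)\,s_\alpha=-\eps\, r\,\langle\xi,\alpha^\vee\rangle\qquad(\alpha\text{ simple},\ \xi\in X).
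\end{equation}
It is graded, with $W$ in degree $0$, and $\bbH^\eps=\bigoplus_wS[r]\,w$ \cite{Lu}. In $\bbH^1$ we put
$$
t_w=r^{|w|}w,\qquad t_\beta=r s_\beta,\qquad\tau(\xi)=\frac12\sum_{\beta>0}\langle\xi,\beta^\vee\rangle\, t_\beta,\qquad\xi'=\xi+\tau(\xi).
$$
We extend $\xi\mapsto\xi'$ to a linear map $f\mapsto f'$ on $S$ by symmetrizing monomials, and denote its image by $S'$. Let $C\subset W$ be the set of products of two non-commuting reflections. We regard $\beta^\vee\wedge\gamma^\vee$ as the alternating form $\langle\xi,\beta^\vee\rangle\langle\eta,\gamma^\vee\rangle-\langle\eta,\beta^\vee\rangle\langle\xi,\gamma^\vee\rangle$ on $X$.

\begin{lemma}\label{drinfeld}
(1) We have $wf'w^{-1}=w(f)'$ for $w\in W$ and $f\in S$.

\noindent(2) We have
$$
[\xi',\eta']=-\frac14\sum_{\beta,\gamma>0}(\beta^\vee\wedge\gamma^\vee)(\xi,\eta)\,t_\beta t_\gamma\ \in\ \sum_{y\in C}\Q\,t_y .
$$

\noindent(3) For $f,g\in S$, the element $f'g'-(fg)'$ is a linear combination of products $h't_{y_1}\cdots t_{y_j}$ with $h\in S$, $j\geq1$ and $y_i\in C$.

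\noindent(4) The subspace $\bbE=\bigoplus_wS[r]\,t_w$ is a subalgebra of $\bbH^1$, stable under conjugation by $W$. It is also equal to $\bigoplus_wS'[r]\,t_w$.
\end{lemma}

\begin{proof}
Assertions (1) and (2) are classical \cite{Dr,RS}; we recall the computation. For a simple reflection $s=s_\alpha$ we have
$$
s\,\xi\, s=s(\xi)-\langle\xi,\alpha^\vee\rangle t_\alpha,\qquad s\,\tau(\xi)\,s=\tau(s(\xi))+\langle\xi,\alpha^\vee\rangle t_\alpha,
$$
whence (1). It follows that
\begin{equation}\label{xit}
[\xi',t_\beta]=\langle\xi,\beta^\vee\rangle\,\beta'\,t_\beta .
\end{equation}
So $[\xi',\tau(\eta)]$ is symmetric in $\xi$ and $\eta$. Expanding $0=[\xi'-\tau(\xi),\eta'-\tau(\eta)]$ gives $[\xi',\eta']=-[\tau(\xi),\tau(\eta)]$. This is (2), since commuting pairs of reflections cancel.

Assertion (3) follows by induction on the degree: reorder a monomial using (2), and move each $t_y$ to the right using (1).

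Since $t_vt_w=r^{|v|+|w|-|vw|}t_{vw}$, assertions (1) and (3) show that $\sum_wS'[r]t_w$ is a subalgebra stable under conjugation. It contains $\xi=\xi'-\tau(\xi)$, hence $\bbE$. As $f'\equiv f$ modulo $r\bbH^1$, we have $\bbH^1=\bigoplus_wS'[r]\,w$. So the two subspaces have the same finite dimension in each degree, and (4) follows.
\end{proof}

\section{Kernels on $\t\times_\car\t$}

\subsection{Linear correspondences}

For a flat $V$ and $w\in W$, put
$$
\Gamma(V,w)=\{(x,w^{-1}x)\mid x\in V\}\subset\calR,\qquad\Gamma_w=\Gamma(\t,w).
$$
We call these subspaces \emph{labels}. They compose as correspondences, by the rule $\Gamma(V,v)\circ\Gamma(V',w)=\Gamma(V\cap vV',vw)$. Let $\delta_\Gamma$ be the constant sheaf on $\Gamma$, and put $\delta_w=\delta_{\Gamma_w}$. Then $\delta_\Gamma\star\delta_{\Gamma'}=\delta_{\Gamma\circ\Gamma'}$ and $\delta_w\star K=w_*K$. We put
$$
d(\Gamma,\Gamma')=\dim\Gamma'-\dim(\Gamma\cap\Gamma'),\qquad\text{so that}\qquad d(\Gamma_v,\Gamma_w)=|v^{-1}w|.
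$$

We define a category $\F$ as follows. An object is a graded $\Q[r]$-module with a homogeneous basis, each basis vector $b$ carrying a label $\Gamma_b$. A morphism is a $\Q[r]$-linear map of degree $0$ such that the coefficient of $b'$ in the image of $b$ is divisible by $r^{d(\Gamma_b,\Gamma_{b'})}$. We call this coefficient \emph{negligible} if it is divisible by $r^{d(\Gamma_b,\Gamma_{b'})+1}$, and we let $\overline\F$ be the quotient of $\F$ by the morphisms all of whose coefficients are negligible. The tensor product is taken over $\Q[r]$, and $b\otimes b'$ has the label $\Gamma_b\circ\Gamma_{b'}$. The proof below shows in particular that these operations are well defined.

\begin{proposition}\label{realize}
The formula $\rho(M)=\bigoplus_b\delta_{\Gamma_b}\langle\deg b\rangle$ defines fully faithful monoidal functors of $\infty$-categories
$$
\rho:\F\to\hD(\calR_{\c,o}),\qquad\overline\rho:\overline\F\to\hD(\calR_o),
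$$
where the subscript $o$ denotes the $k_o$-structures. They are compatible with pullback along $\car\to\c$.
\end{proposition}

\begin{proof}
Over $k$, the group $\Ext^\bullet(\delta_\Gamma,\delta_{\Gamma'})$ on $\calR_\c$ is the $\Gm$-equivariant cohomology of $\Gamma'$ with supports in $\Gamma\cap\Gamma'$. It is the free $\Q[r]$-module generated by the Thom class, which has degree $2d(\Gamma,\Gamma')$ and is defined over $k_o$ after the corresponding twist. So Lemma \ref{weights} applies to the $\delta_\Gamma$.

Now restrict to the origin $Y=\B(\Gm)$. There $\t_Y\to Y$ is a nilpotent thickening, so convolution is the tensor product, and each $\delta_\Gamma$ becomes the constant sheaf. Taking $\bigoplus_iH^{2i}(-)(i)$, we get a monoidal functor $\omega$ from the direct sums of the $\delta_\Gamma\langle i\rangle$ to free graded $\Q[r]$-modules. It sends the Thom class to the Euler class $r^{d(\Gamma,\Gamma')}$. Thus $\omega$ is faithful, and its image on morphisms is given by the divisibility conditions defining $\F$. We take for $\rho$ the inverse of this monoidal equivalence.

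On $\calR$ itself, $\Ext^\bullet(\delta_\Gamma,\delta_{\Gamma'})$ is the line spanned by the Thom class, and $r$ acts by zero. Lemma \ref{weights} applies again and gives $\overline\rho$.
\end{proof}

We write $\gamma_w:\delta_1\langle|w|\rangle\to\delta_w$ for the Thom class, so that $\omega(\gamma_w)=r^{|w|}$.

\subsection{The algebras $\calA^\eps$}\label{algebra}

We regard $\bbH^\eps$ as an object of $\F$, with basis the products $fw$, where $f$ runs over the basis of $S$ and $fw$ has the label $\Gamma_w$.

\begin{proposition}\label{isalgebra}
The multiplication of $\bbH^\eps$ makes it an algebra in $\F$. Moreover the identity of $\bbH^1$ is an isomorphism in $\F$ between this object and the one defined by the basis $f'w$, with labels $\Gamma_w$.
\end{proposition}

\begin{proof}
For $\eps=0$ the multiplication respects labels. For $\eps=1$, Lemma \ref{drinfeld}(4) gives
$$
(fv)(gw)=f\,(vgv^{-1})\,vw\ \in\ \bbE\, vw=\bigoplus_xr^{|x|}S[r]\,xvw,
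$$
and $d(\Gamma_{vw},\Gamma_{xvw})=|x|$. The second assertion follows in the same way from the two descriptions of $\bbE$.
\end{proof}

We put $\calA^\eps=\rho(\bbH^\eps)$. Its pullback to any base $Y$ is an algebra $\calA^\eps_Y$ in $\hD(\calR_Y)$. We define $\Perf(\calA^\eps_Y)$ as the thick subcategory of the $\infty$-category of left $\calA_Y^\eps$-modules in $\hD(\t_Y)$ generated by the $\calA^\eps_Y\star K$, with $K\in\dcb(\t_Y)$.

\section{The induction kernel}

\subsection{Two correspondences}\label{two}

We treat $\calG$ and $\ocalT$ together. Put $(\calB^1,\calG^1)=(\calB,\calG)$ and $(\calB^0,\calG^0)=(\calT,\ocalT)$, and consider
$$
\t\xleftarrow{\ q\ }\calB^\eps\xrightarrow{\ p\ }\calG^\eps .
$$
In both cases $p$ is representable and proper, and $q$ is smooth of relative dimension $-n$. Above a base $Y$, the functor $\I^\eps=p_*q^*$ has the left adjoint $\R^\eps=q_!p^*\langle n\rangle$, which takes values in $D^-_{\mathrm c}(\t_Y)$. Let $\calD^\eps_Y\subset\dcb(\calG^\eps_Y)$ be the thick subcategory generated by the image of $\I^\eps$. By definition $\calD^1_Y=\dcb(\calG_Y)^\Sp$.

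\begin{lemma}\label{compare}
(1) We have $\calD^0_Y=\dcb(\ocalT_Y)$.

\noindent(2) If $Y$ is locally closed in $\car$, then $\calD^1_Y$ is the Springer part as defined in \cite{LL}. That is, it consists of the complexes whose fibre at each $c\in Y$ lies in the triangulated subcategory generated by the direct summands of $\I^1(\Q)_c$.
\end{lemma}

\begin{proof}
As $T$ is connected, every constructible sheaf on $\calT_Y$ comes from $\t_Y$. So $\dcb(\calT_Y)$ is generated by such pullbacks. For $\eps=0$ the map $p$ is a $W$-torsor, and any $M$ is a direct summand of $p_*p^*M$. This proves (1).

For (2), extension by zero reduces us to $Y=\car$. The fibrewise condition defines a thick subcategory which contains the image of $\I^1$. Conversely, let $M$ satisfy it. By the main theorem of \cite[\S 7.1]{LL}, the restriction of $M$ above a stratum is induced from $\ocalT_\lambda$, hence is a direct summand of a complex induced from $\calT_\lambda$. It therefore lies in $\calD^1_{\car_\lambda}$. We conclude because $\I^1$ commutes with extension by zero.
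\end{proof}

Put $\calS^\eps=\calG^\eps\times_\car\t$ and $\calP^\eps=(p,q)_*\Q$, a complex on $\calS^\eps$. We also regard $\calP^\eps$ as a complex on $\calS^\eps_{\c,o}$, and pull it back to any base. The projection formula gives $\I^\eps(K)=\calP^\eps\star K$. Until the end of this section we omit $\eps$ from the notation.

The map $(p,q)$ is an isomorphism above the regular semisimple locus. It is a small resolution for $\eps=1$ \cite[\S 2.7]{LL}, and it is finite with smooth source for $\eps=0$. So $\calP$ is the intersection complex of $\calS$. Since $\calP\star\delta_w=(1\times w)^*\calP$, there is a unique isomorphism
$$
\theta_w:\calP\star\delta_w\to\calP
$$
which is the identity of the constant sheaf above the regular semisimple locus. By uniqueness, $\theta_{vw}=\theta_w\circ(\theta_v\star\delta_w)$.

The cohomology of $\calB_\c$ is $S[r]$. So each $f\in S$ of degree $i$ gives a morphism $f:\calP\langle i\rangle\to\calP$. We put
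$$
a_{f,w}=\theta_w\circ(f\star\delta_w):\calP\star\delta_w\langle i\rangle\to\calP .
$$
These morphisms are defined over $k_o$. They are the components of a morphism $a:\calP\star\calA\to\calP$.

\subsection{The polynomial representation}

We have $\bigoplus_iH^{2i}(\calS_\c,\calP)(i)=S[r]$. The isomorphisms $\theta_w$ define a right action $m\mapsto m\cdot w$ of $W$ on this space. The following formula is Lusztig's \cite{Lu}. We include a proof in our setting.

\begin{proposition}\label{poly}
For a simple reflection $s=s_\alpha$ and $m\in S[r]$ we have
$$
m\cdot s=s(m)-\eps\,r\,\frac{m-s(m)}{\alpha}.
$$
Together with multiplication by $S[r]$, the action of $W$ makes $S[r]$ a faithful right $\bbH$-module.
\end{proposition}

\begin{proof}
For $\eps=0$, the action of $W$ on $\calS$ lifts to the natural action on $\calT$, and the formula is clear.

Let $\eps=1$. The regular semisimple part of $\calS$ is $[\t_{\mathrm{reg}}/T]$, with its natural action of $W$. Restricting to it gives
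\begin{equation}\label{modr}
m\cdot w\equiv w^{-1}(m)\pmod r .
\end{equation}
Let $Q\supset B$ be the minimal parabolic subgroup attached to $\alpha$, with Lie algebra $\mathfrak q$ and Levi quotient $L$. The map $(p,q)$ factors as
$$
\calB\xrightarrow{\ \varphi\ }\calS_s:=[\mathfrak q/Q]\times_{\t/\!/s}\t\xrightarrow{\ \psi\ }\calS .
$$
Here $\psi$ is proper and commutes with $s$. The map $\varphi$ is a smooth base change of the map $(p,q)$ for $L$. So $\varphi_*\Q$ is an intersection complex and has its own isomorphism $\theta_s$. The direct image of the latter by $\psi$ is our $\theta_s$, because the two agree above the regular semisimple locus. Consequently $m\mapsto m\cdot s$ is linear over the cohomology $S^s[r]$ of $[\mathfrak q/(Q\times\Gm)]$.

A root vector $e_\alpha\in\b$ is fixed by the kernel $T_\alpha$ of the character $\alpha+r$ of $T\times\Gm$. It defines a map $\B(T_\alpha)\to\calB_\c$. Since $e_\alpha$ is regular in the Lie algebra of $L$, this map lands in the open locus where $\varphi$ is an isomorphism. Its composition with $\varphi$ is fixed by $s$, as its coordinate in $\t$ is zero. Therefore
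$$
m\cdot s\equiv m\pmod{\alpha+r}.
$$
Together with (\ref{modr}), this forces $1\cdot s=1$ and $\alpha\cdot s=-\alpha-2r$. The formula follows, since $1,\alpha$ is a basis of $S[r]$ over $S^s[r]$.

In both cases the formula implies the relations (\ref{hecke}) for the right action. Suppose that a nonzero element $\sum_wg_ww$ acts by zero. We may assume that it is not divisible by $r$. Reducing modulo $r$ and using (\ref{modr}), we contradict the linear independence over $S$ of the automorphisms $w\in W$.
\end{proof}

\subsection{Mackey formula}

\begin{proposition}\label{mackey}
For every base $Y$ and all $K,K'\in\dcb(\t_Y)$, the map
$$
\Hom(K,\calA\star K')\to\Hom(\I(K),\I(K')),\qquad g\mapsto(a\star K')\circ\I(g)
$$
is bijective. In particular
$$
\Ext^\bullet(\I(K),\I(K'))=\bigoplus_{w\in W}S\otimes\Ext^\bullet(K,w_*K'),
$$
with $X\subset S$ in cohomological degree $2$.
\end{proposition}

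\begin{proof}
Convolving $a_{f,w}$ with $\delta_{w^{-1}}\star K$ gives a morphism $\I(K)\to\I(\delta_{w^{-1}}\star K)\langle-\deg f\rangle$. By adjunction these morphisms define
$$
\mu_K:\R\I(K)\to\bigoplus_{f,w}\delta_{w^{-1}}\star K\langle-\deg f\rangle
$$
in $D^-_{\mathrm c}(\t_Y)$. The sum is also a product, since it is finite in each cohomological degree. As $K'$ is bounded, only finitely many summands map nontrivially to it. By naturality of $a$, the map in the statement is $\Hom(\mu_K,K')$. So it suffices to prove that $\mu_K$ is an isomorphism.

The functors $\I$ and $\R$, their adjunction, and $a$ are compatible with base change in $Y$. We may thus assume that $Y$ is a $k$-point, which we lift to a point $c$ of $\car$. Then $K$ is a sum of shifts of direct summands of the constant sheaf on the finite scheme $\t_c$. We may therefore assume that $K=\Q$. By base change again, it is enough to treat $Y=\car$ and $K=\Q$.

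In this case $\R\I(\Q)$ is, up to shift and twist, the direct image with compact supports of $\Q$ along the first projection from the Steinberg stack $\calB\times_\calG\calB$ to $\t$. For $\eps=0$ this stack is $W\times\calT$. For $\eps=1$ it is stratified by the stacks $[\b_w/B_w]$, where $B_w=B\cap wBw^{-1}$ \cite[\S 3.1]{LL}, and each stratum is an affine bundle over $\t\times\B(B_w)$. In both cases the cohomology sheaves of $\R\I(\Q)$ are lisse on $\t$. Those of the target of $\mu_{\Q}$ are constant. It thus suffices to check that $\mu_{\Q}$ is an isomorphism above one regular point $c$.

There $\t_c$ is a free $W$-orbit, $\calB_c=\t_c\times\B(T)$, and $p$ maps each component isomorphically onto $\calG_c$. Let $K$ and $K'$ be the skyscraper sheaves at two points $x,x'$ of $\t_c$. Only the element $w$ with $wx'=x$ contributes to $\Ext^\bullet(K,\calA\star K')$. The map in the statement, summed over all shifts, is then the isomorphism $S\simeq H^\bullet(\B(T),\Q)$. Hence $\mu_K$ is an isomorphism for all $K$ on $\t_c$.
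\end{proof}

\subsection{The module structure}

\begin{theorem}\label{module}
The morphism $a$ makes $\calP$ a right $\calA$-module in the $\infty$-category $\hD(\calS_{\c,o})$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{mackey} to the base $Y=[\t/\Gm]$. Then $\t_Y=\calR_\c$, $\calG_Y=\calS_\c$ and $\I(\delta_1)=\calP$. We find that $\Ext^\bullet(\calP,\calP)$ is a free $\Q[r]$-module with basis
$$
a_{f,w}\circ(\calP\star\gamma_w\langle\deg f\rangle):\calP\langle\deg f+|w|\rangle\to\calP .
$$
These morphisms are defined over $k_o$. By Lemma \ref{weights}, the direct sums of the $\calP\langle i\rangle$ therefore span an ordinary category $\mathsf M$. It is stable under convolution with direct sums of the $\delta_w\langle i\rangle$. So we only have to check that the associativity and unit diagrams of $a$ commute in $\mathsf M$.

Let $\omega$ be the functor on $\mathsf M$ given by restriction to the base $\B(\Gm)$, followed by $\bigoplus_iH^{2i}(-)(i)$. It is compatible with the monoidal functor $\omega$ of Proposition \ref{realize}, in the sense that $\omega(Q\star\delta)=\omega(Q)\otimes_{\Q[r]}\omega(\delta)$. Restriction to the origin does not change the cohomology of $\calB_\c$, so $\omega(\calP)=S[r]$.

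The basis element above acts on $\omega(\calP)$ as the element $r^{|w|}fw$ of $\bbH$. By Proposition \ref{poly}, the functor $\omega$ is thus faithful on $\mathsf M$. Finally $\omega(a)$ is the action map $S[r]\otimes_{\Q[r]}\bbH\to S[r]$ of that proposition, which is associative and unital.
\end{proof}

\section{Main results}

\subsection{The equivalence above an arbitrary base}

\begin{theorem}\label{main}
For $\eps\in\{0,1\}$ and every base $Y$, the functor $M\mapsto\calP^\eps\star_{\calA^\eps_Y}M$ is an equivalence
$$
\Perf(\calA^\eps_Y)\xrightarrow{\ \sim\ }\calD^\eps_Y .
$$
It commutes with base change and sends $\calA^\eps_Y\star K$ to $\I^\eps(K)$.
\end{theorem}

\begin{proof}
By Theorem \ref{module} and pullback, $\calP^\eps$ is a right $\calA^\eps_Y$-module in $\hD(\calS^\eps_Y)$. The relative tensor product, given by the bar construction \cite[\S 4.4.2]{HA}, is an exact functor $\Phi$ from left $\calA^\eps_Y$-modules to $\hD(\calG^\eps_Y)$. It commutes with base change, and $\Phi(\calA^\eps_Y\star K)=\calP^\eps\star K=\I^\eps(K)$.

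Morphisms between two free modules are given by $\Hom(K,\calA^\eps_Y\star K')$, and on this group $\Phi$ is the bijection of Proposition \ref{mackey}. So $\Phi$ is fully faithful on the free modules and their shifts, hence on $\Perf(\calA^\eps_Y)$. This category is idempotent complete. Its image is therefore the thick subcategory generated by the $\I^\eps(K)$.
\end{proof}

With Lemma \ref{compare}(1), this proves Theorem \ref{A}.

\subsection{Gluing in codimension one}

Call $w\in W$ \emph{bad} if $\t^w$ does not meet the preimage of $\carab$. This property is invariant under conjugation. If $y=s_\beta s_\gamma\in C$, then $\t^y=\t^{s_\beta}\cap\t^{s_\gamma}$, so $y$ is bad.

\begin{proposition}\label{zigzag}
The algebras $\calA^0$ and $\calA^1$ are isomorphic above $\carab$.
\end{proposition}

\begin{proof}
Let $\bbM=\bbE\rtimes W$ be the smash product for the conjugation action. We write $[u]$ for the new copy of $u\in W$. By Lemma \ref{drinfeld}(4), the elements $f't_w[u]$ form a basis of $\bbM$. We give $f't_w[u]$ the label $\Gamma(\t^w,u)$.

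The algebra homomorphism $\bbM\to\bbH^1$, $e[u]\mapsto eu$, sends $f't_w[u]$ to $r^{|w|}f'wu$. Since $\Gamma(\t^w,u)$ is a subspace of codimension $|w|$ in $\Gamma_{wu}$, this homomorphism is a morphism of $\F$, by Proposition \ref{isalgebra}.

We claim that $\bbM$ is an algebra in $\F$. Put $\bar w=uwu^{-1}$. Then
$$
f't_v[u]\cdot g't_w[u_1]=f'\,(vu(g))'\,t_v\,t_{\bar w}\,[uu_1],
$$
and the tensor product of the two basis vectors has the label $\Gamma=\Gamma(\t^v\cap\t^{\bar w},uu_1)$. By Lemma \ref{drinfeld}(3), the product is a linear combination of terms
$$
h'\,t_{y_1}\cdots t_{y_j}\,t_v\,t_{\bar w}\,[uu_1]=r^e\,h'\,t_x\,[uu_1],
$$
where $j\geq0$, $y_i\in C$, and
$$
x=y_1\cdots y_jv\bar w,\qquad e=\sum_i|y_i|+|v|+|\bar w|-|x| .
$$
Let $Z$ be the intersection of the fixed spaces of $y_1,\dots,y_j,v,\bar w$. It is contained in $\t^x\cap\t^v\cap\t^{\bar w}$, and so
$$
d\bigl(\Gamma,\Gamma(\t^x,uu_1)\bigr)\leq\codim Z-|x|\leq e .
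$$
This proves the claim. Moreover, if the term is not negligible, both inequalities are equalities, and $\t^x=Z$ by Lemma \ref{transv}. In that case $x$ is bad as soon as $j\geq1$, or $v$ is bad, or $w$ is bad.

Let $\bbJ$ be the span of the basis vectors $f't_w[u]$ with $w$ bad, and let $\bbM'$ be the sum of $\bbJ$ and of the span of the $f'[u]$. By what precedes, in the category $\overline\F$ the direct summand $\bbM'$ of $\bbM$ is a subalgebra, and $\bbJ$ is an ideal of $\bbM'$. By Lemma \ref{drinfeld}(3), the quotient is $\bbH^0$, through $f'[u]\mapsto fu$. Applying $\overline\rho$, we obtain morphisms of algebras above $\car$
$$
\calA^0\longleftarrow\overline\rho(\bbM')\longrightarrow\calA^1 .
$$
Both are isomorphisms on the direct summand spanned by the $f'[u]$; for the second one this is Proposition \ref{isalgebra}. The complementary summand $\overline\rho(\bbJ)$ vanishes above $\carab$.
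\end{proof}

\begin{theorem}\label{glue}
For every $Y$ of finite type over $\carab$ there is an equivalence $\Psi:\dcb(\ocalT_Y)\to\dcb(\calG_Y)^\Sp$, compatible with base change, such that $\Psi\circ\I^0\simeq\I^1$. If $Y$ is open in $\carab\times\mathbb{A}^m$, then $\Psi$ takes perverse sheaves to perverse sheaves.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Proposition \ref{zigzag}. For the second one, a perverse sheaf on $\ocalT_Y$ is a direct summand of $\I^0(K)[-n]$ for some perverse sheaf $K$ on $\t_Y$, as in Lemma \ref{compare}(1). Its image is a direct summand of $\I^1(K)[-n]$. The latter is perverse because parabolic induction, here for $G\times\Gm^m$, is $t$-exact (\cite{BY}; see \cite[\S 2.9]{LL}).
\end{proof}

\subsection{The obstruction in codimension two}

In this subsection $W$ is not abelian, $n+m\geq4$, and $Y$ is an open subset of $\car\times\mathbb{A}^m$ whose complement has codimension at least $3$. So $\t_Y$ is open in the vector space $\a=\t\times\mathbb{A}^m$. We use cohomological degrees, written as subscripts, so that $X\subset S$ has degree $2$. Products in $\Ext$ algebras are written from left to right.

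Consider a graded algebra $R$ having a nilpotent graded ideal $J$ with $R/J\simeq S$. Then $J$ is the largest nilpotent ideal of $R$. We say that $R$ is \emph{untwisted} if there is a decomposition $R_2=\Xi\oplus J_2$ such that the elements of $\Xi$ commute with each other and $J_2$ is spanned by elements $y$ with $y\,\Xi=\Xi\,y$.

\begin{lemma}\label{torusside}
Let $M$ be a simple perverse sheaf on $\ocalT_Y$ and $R=\Ext^\bullet(M,M)$. If $R$ has a nilpotent graded ideal $J$ with $R/J\simeq S$, then $R$ is untwisted.
\end{lemma}

\begin{proof}
Up to a shift, $M$ comes from a simple $W$-equivariant perverse sheaf $K$ on $\t_Y$. By the K\"unneth formula, $R=(\Lambda\otimes S)^W$, where $\Lambda=\Ext^\bullet_{\t_Y}(K,K)$. The algebra $\Lambda$ is finite dimensional and non-negatively graded. Its part $\Lambda_0$ is a product of matrix algebras, which $W$ permutes transitively.

The ideal $(\Lambda_{>0}\otimes S)^W$ is nilpotent, with quotient $R'=(\Lambda_0\otimes S)^W$. By Galois descent, $R'$ embeds in
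$$
R'\otimes_{S^W}\mathrm{Frac}(S)=\Lambda_0\otimes\mathrm{Frac}(S),
$$
which is semisimple. So $R'$ has no nonzero nilpotent ideal. It follows that $J=(\Lambda_{>0}\otimes S)^W$ and $R'\simeq S$. In particular $\Lambda_0$ is commutative, and $R'=S^{W'}$, where $W'$ is the stabilizer of a primitive idempotent $e\in\Lambda_0$. Comparing dimensions in degree $2$ gives $W'=1$.

Let $\Xi$ be the space of the elements $\hat\xi=\sum_ww(e\otimes\xi)$, for $\xi\in X$. They commute, and $R_2=\Xi\oplus J_2$. The space $J_2=\Lambda_2^W$ is spanned by the elements $y=\sum_ww(b)$, with $v\in W$ and $b\in e\,\Lambda_2\,v(e)$. These satisfy $y\,\hat\xi=\widehat{v(\xi)}\,y$.
\end{proof}

We now construct a simple perverse sheaf on $\calG_Y$ that violates this conclusion.

\begin{lemma}\label{plane}
A general affine plane $\Pi\subset\a$ lies in $\t_Y$ and has the following properties.

\noindent(1) If $|w|\leq2$, then $\Pi$ meets $\a^w$ transversally and $\Pi\cap w\Pi=\Pi\cap\a^w\neq\emptyset$.

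\noindent(2) If $|w|\geq3$, then $\Pi\cap w\Pi$ is empty or a point.
\end{lemma}

\begin{proof}
A general plane avoids a closed subset of codimension at least $3$. Write $\Pi=v_0+\Pi_0$, where $\Pi_0$ is spanned by $v_1,v_2$. A point $x\in\Pi$ satisfies $wx\in\Pi$ if and only if $(w-1)x\in\Pi_0$.

Let $|w|\leq2$. Since $\dim\a\geq4$, a general $\Pi_0$ maps onto $(w-1)\a$ under $w-1$, and meets $(w-1)\a$ trivially. This gives (1).

Let $|w|\geq3$. If $w$ is a scalar and $v_0\notin\Pi_0$, the intersection is empty. Otherwise it suffices that $(w-1)v_0$ and $(w-1)v_1$ be linearly independent modulo $\Pi_0$, which is an open condition. To realize it, choose $v_1$ not an eigenvector of $w$. Then choose $v_0$ such that $v_1$, $(w-1)v_1$, $(w-1)v_0$ are independent, which is possible because $w-1$ has rank at least $3$. Finally choose $v_2$ outside their span.
\end{proof}

Fix such a plane and let $K$ be the constant sheaf on it. Put $E=\bbE/r\bbE$. By Proposition \ref{realize}, this is the algebra $\Ext^\bullet(\delta_1,\calA^1)$ computed above $\car$. Convolution with $K$ gives a homomorphism of graded algebras
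$$
E\longrightarrow R:=\Ext^\bullet(\I^1(K),\I^1(K))=\bigoplus_wS\otimes\Ext^\bullet(K,w_*K),
$$
which sends $ft_w$ to $f\otimes(\gamma_w\star K)$.

\begin{lemma}\label{test}
(1) The complex $\I^1(K)[2-n]$ is a simple perverse sheaf.

\noindent(2) The terms with $w\neq1$ form a nilpotent ideal $J$ of $R$, and $R/J=S$.

\noindent(3) The map $E\to R$ is bijective in degree $2$ and injective in degree $4$.
\end{lemma}

\begin{proof}
The space $\Ext^\bullet(K,w_*K)$ is the cohomology of $w\Pi$ with supports in $\Pi\cap w\Pi$. By Lemma \ref{plane}, it is a line in degree $2|w|$ if $|w|\leq2$, and it is zero or a line in degree $4$ otherwise.

For $|w|\leq2$, the morphism $\gamma_w\star K$ is the restriction to $\Pi\cap\a^w$, followed by the pullback to the plane of the Thom class of $\a^w\subset\a$. By transversality it spans this line. This proves (3).

The components of the multiplication of $\calA^1$ are morphisms $\delta_v\to\delta_u[i]$ with $i\geq0$. So the filtration of $R$ by the degree in $\Ext^\bullet(K,w_*K)$ is multiplicative, which gives (2).

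The complex in (1) is perverse, as in the proof of Theorem \ref{glue}. It is semisimple by the decomposition theorem \cite{BBD}, because $q^{-1}(\Pi)$ is smooth and $p$ is proper and representable. Its endomorphism algebra is $R_0=\Q$, so it is simple.
\end{proof}

\begin{proposition}\label{twisted}
The algebra $R$ is not untwisted.
\end{proposition}

\begin{proof}
Assume that it is. By Lemma \ref{test}(3), we may compute in $E$. Writing $X'=\{\xi'\mid\xi\in X\}$, we have $J_2=\bigoplus_{\beta>0}\Q\,t_\beta$ and
\begin{equation}\label{E4}
E_4=(\mathrm{Sym}^2X)'\ \oplus\ \bigoplus_{\beta>0}X't_\beta\ \oplus\ \bigoplus_{|w|=2}\Q\,t_w .
\end{equation}
In $E$ we have $t_\beta^2=0$, and $t_\beta t_\gamma=t_{s_\beta s_\gamma}$ for $\beta\neq\pm\gamma$. The space $\Xi$ consists of elements
$$
\hat\xi=\xi'+\sum_{\beta>0}\lambda_\beta(\xi)\,t_\beta\qquad(\xi\in X),
$$
for some linear forms $\lambda_\beta$ on $X$.

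By (\ref{xit}), the component of $[\hat\xi,\hat\eta]$ in $X't_\beta$ is
$$
\bigl(\langle\xi,\beta^\vee\rangle\lambda_\beta(\eta)-\langle\eta,\beta^\vee\rangle\lambda_\beta(\xi)\bigr)\,\beta'\,t_\beta .
$$
It vanishes, so $\lambda_\beta=c_\beta\beta^\vee$ for a scalar $c_\beta$. We put $c_{-\beta}=-c_\beta$.

Let $y=\sum y_\beta t_\beta$ satisfy $y\,\hat\xi=\hat\eta\,y$. Comparing the components in $X't_\beta$ gives $\eta=s_\beta(\xi)$ whenever $y_\beta\neq0$. For general $\xi$ the $s_\beta(\xi)$ are distinct. So an element $y$ with $y\,\Xi=\Xi\,y$ is a multiple of a single $t_\beta$. As these elements span $J_2$, we get $t_\beta\,\hat\xi=\widehat{s_\beta(\xi)}\,t_\beta$ for all $\beta$ and $\xi$.

Now $t_\beta t_\gamma=t_{s_\beta(\gamma)}t_\beta$, and for fixed $\beta>0$ the $t_\gamma t_\beta$ with $0<\gamma\neq\beta$ are linearly independent. The last component in (\ref{E4}) therefore gives
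\begin{equation}\label{cgamma}
c_{s_\beta(\gamma)}=c_\gamma\qquad\text{for all roots }\gamma\neq\pm\beta .
\end{equation}

Choose simple roots $\alpha_1,\alpha_2$ such that $w=s_{\alpha_1}s_{\alpha_2}$ has order $h\geq3$, and let $\Sigma$ be the set of roots in their span. We claim that $c$ vanishes on $\Sigma$. If $h=3$, then (\ref{cgamma}) gives $c_{\alpha_1}=c_{\alpha_1+\alpha_2}=c_{\alpha_2}$. Applied with $\beta=\alpha_1+\alpha_2$, it also gives $c_{\alpha_1}=c_{-\alpha_2}$, whence the claim. If $h$ is $4$ or $6$ and $\gamma\in\Sigma$, choose orthogonal roots $\beta,\tilde\beta\in\Sigma$, neither of them proportional to $\gamma$. Then $s_{\tilde\beta}(\gamma)=-s_\beta(\gamma)$, and (\ref{cgamma}) gives $c_\gamma=-c_\gamma$.

A factorization $w=s_\beta s_\gamma$ forces $\beta,\gamma\in\Sigma$. So the coefficient of $t_w$ in $[\hat\xi,\hat\eta]$ is the same as in $[\xi',\eta']$. List the positive roots of $\Sigma$ in angular order, as $\beta_1=\alpha_1,\dots,\beta_h=\alpha_2$. The factorizations of $w$ correspond to the pairs $(\beta_1,\beta_h)$ and $(\beta_{i+1},\beta_i)$ for $1\leq i<h$. Two consecutive coroots form a basis of the coroot lattice of $\Sigma$, so $\beta_i^\vee\wedge\beta_{i+1}^\vee=\alpha_1^\vee\wedge\alpha_2^\vee$. By Lemma \ref{drinfeld}(2), the coefficient of $t_w$ is
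$$
\frac{h-2}{4}\,(\alpha_1^\vee\wedge\alpha_2^\vee)(\xi,\eta).
$$
This form is not zero, which contradicts the commutativity of $\Xi$.
\end{proof}

\begin{theorem}\label{obstruction}
Under the assumptions of this subsection, no $\Q$-linear triangulated equivalence $\Psi:\dcb(\ocalT_Y)\to\dcb(\calG_Y)^\Sp$ takes perverse sheaves to perverse sheaves.
\end{theorem}

\begin{proof}
Such a functor $\Psi$ would be $t$-exact, since the perverse $t$-structure is bounded, and it would be conservative. By Lemma \ref{test}(1), the object $M=\Psi^{-1}(\I^1(K)[2-n])$ would then be a simple perverse sheaf, with $\Ext^\bullet(M,M)\simeq R$. By Lemmas \ref{test}(2) and \ref{torusside}, the algebra $R$ would be untwisted. This contradicts Proposition \ref{twisted}.
\end{proof}

\end{document}
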